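\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cH{\mathcal{H}}
\newcommand\Kl{\mathrm{Kl}}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm{d}}

\begin{document}

\title[Rationally Twisted Sums on $\mathrm{GL}_3$]{$\Omega$-Results and Mean Square Asymptotics\\ for Rationally Twisted Sums on $\mathrm{GL}_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\"a\"asaari showed that sums of $\mathrm{SL}_3(\Z)$ Hecke eigenvalues twisted by $e(mh/k)$ reach the size $k^{1/2}x^{1/3}$ when $k\ll x^{1/3-\delta}$ is prime. We prove the lower bound $\min(k^{1/2}x^{1/3},x^{1/2})$ for every denominator $k\leq x^{1/2-\delta}$, and gain a power of $\log k$ for the primes in the original range. For all $k\leq x^{1/3}$ we show that $k^{1/2}x^{1/3}$ is the exact order in mean square, with an asymptotic formula when $k=o(x^{1/3})$. For segments of length $\Delta$ we replace the known bound $\Omega(\Delta x^{-1/3}k^{-1/2})$ by the conjectured size $\Omega(\Delta^{1/2})$, in a wider range. These results are unconditional.
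\end{abstract}

\maketitle

\section{Introduction}

\noindent The Hecke eigenvalues of a cusp form should behave much like a random sequence, and a standard test of this is to sum them against additive characters. Let $A(m,1)$ be the eigenvalues of a fixed Hecke--Maass cusp form for $\mathrm{SL}_3(\Z)$, and for a reduced fraction $h/k$ put
\[
\cS(x;h/k):=\sum_{m\leq x}A(m,1)\,e\!\left(\frac{mh}k\right).
\]
Miller \cite{Miller} proved the bound $\ll x^{3/4+\eps}$ for arbitrary real twists, and better bounds for small $k$ are given in \cite{JV,J}. The estimate conjectured in \cite{J} is
\begin{equation}\label{conj}
\cS(x+\Delta;h/k)-\cS(x;h/k)\ll x^\eps\min\left(\Delta^{1/2},k^{1/2}x^{1/3}\right)\qquad(\Delta\ll x).
\end{equation}
We ask whether this size is attained, and whether it is the typical one.

The closest earlier work is that of J\"a\"asaari \cite{J}. For prime $k\ll x^{1/3-\delta}$ he proved that $\max_h|\cS(x;h/k)|=\Omega(k^{1/2}x^{1/3})$, by bounding a mean square from below. For $k^{3/2}x^{1/2+\delta}\ll\Delta\ll kx^{2/3-\delta}$ he showed that the short sums are $\Omega(\Delta x^{-1/3}k^{-1/2})$, which is smaller than \eqref{conj} by a power of $x$. Asymptotic formulae appear to be known only without a twist. Yu \cite{Yu} recently evaluated the mean square of the long sum for $k=1$ and self-dual forms, by combining the method of Tong \cite{Tong} with Pal's bound \cite{Pal} for the second moment of the $L$-function. The variance of certain untwisted short sums was computed in \cite{Jshort} under the generalised Lindel\"of hypothesis.

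Our starting point is an average of $\cS(x;h/k)$ over a short range of $x$, to which Voronoi summation applies. We evaluate the correlations of the dual coefficients over $h$ for every modulus $k$. Combined with the oscillation in $x$, they make the first $x^{1/2-\delta}$ dual terms almost orthogonal. Averaging cannot increase a mean square, so sharp lower bounds follow.

The main difficulty lies in the matching upper bound. Orthogonality alone bounds the mean square of the smoothing error by about $kx^{2/3}$, which is the size of the main term. To save a power of $x$ we approximate the frequencies near $h/k$ by other fractions $a/q$, and then apply Voronoi summation modulo $q$, duality and Poisson summation. For $k=1$ this strategy is due to Aggarwal, Leung and Munshi \cite{ALM} and to Dasgupta, Leung and Young \cite{DLY}, who start from a delta symbol. For large $k$ a further phase appears, and it can make the resulting bilinear form degenerate. Proposition \ref{sieve} is a large sieve inequality which allows for this.

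The power of $\log k$ comes from choosing $h$ so that many Kloosterman sums have favourable signs. Independence of complete exponential sums was used in a similar way by Lamzouri \cite{Lamzouri}. We also need a lower bound for $\sum|A(m,1)|$, which we obtain from moments in arithmetic progressions, computed as in the work of Kowalski and Ricotta \cite{KR}.

\section{The main results}

\noindent Throughout, the form is normalised by $A(1,1)=1$, the number $\delta>0$ is small and fixed, and $X$ is large in terms of the form and $\delta$. We write $\E_h$ for the average over $h\in\Z_k^\times$. All estimates are uniform in $k$, $h$ and $\Delta$.

The first theorem improves \cite[Theorem 2.1]{J} in the class of denominators, in their range, and in the size of the bound.

\begin{theorem}\label{T-omega}
For every positive integer $k\leq X^{1/2-\delta}$,
\begin{equation}\label{omega1}
\max_{X\leq x\leq2X}\ \max_{h\in\Z_k^\times}|\cS(x;h/k)|\gg\min\left(k^{1/2}X^{1/3},X^{1/2}\right).
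\end{equation}
If $k\leq X^{1/3-\delta}$ is prime, then
\begin{equation}\label{omega2}
\max_{X\leq x\leq2X}\ \max_{h\in\Z_k^\times}|\cS(x;h/k)|\gg k^{1/2}X^{1/3}(\log k)^{1/66-\eps}.
\end{equation}
If the form is self-dual, or satisfies the Ramanujan--Petersson conjecture, then $1/66$ may be replaced by $1/3$.
\end{theorem}

To describe the mean square, define for integers $n\neq0$
\begin{equation}\label{Bdef}
B(n;h/k):=\frac1{k^{1/2}}\sum_{d\mid k,\ d^2\mid n}d\,A\!\left(d,\frac{|n|}{d^2}\right)S\!\left(\overline h,\frac n{d^2};\frac kd\right),
\end{equation}
where $S(a,b;c)$ is the Kloosterman sum, and set
\[
\mathfrak C(h/k):=\frac{2^{5/3}-1}{20\pi^2}\sum_{n\neq0}\frac{|B(n;h/k)|^2}{|n|^{4/3}},\qquad \mathfrak C_k:=\E_h\,\mathfrak C(h/k).
\]

\begin{theorem}\label{T-long}
For every positive integer $k\leq X^{1/3}$ we have $\mathfrak C_k\asymp1$ and
\[
\E_h\int_X^{2X}|\cS(x;h/k)|^2\dd x=\mathfrak C_k\,kX^{5/3}+O\!\left(k^2X^{4/3}+kX^{5/3-1/84+\eps}\right).
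\]
The left-hand side is $\asymp kX^{5/3}$ in the whole of this range.
\end{theorem}

\noindent Thus \eqref{conj} holds for long sums in mean square over $x$ and $h$, without the factor $x^\eps$, for all $k\leq X^{1/3}$. In the case treated by Yu \cite{Yu}, his error term is smaller than ours. Beyond $X^{1/3}$ the size changes to that given by square-root cancellation. Let $\rho>0$ be defined by $\sum_{m\leq x}|A(m,1)|^2\sim\rho x$.

\begin{theorem}\label{T-large}
If $X^{1/3+\delta}\leq k\leq X^{1/2-\delta}$, then
\[
\E_h\int_X^{2X}|\cS(x;h/k)|^2\dd x\geq\left(\tfrac32\rho+o(1)\right)X^2,
\]
with equality when $k\leq X^{5/14-\delta}$.
\end{theorem}

The next result gives $\Omega(\Delta^{1/2})$ for short sums, in a range containing that of \cite[Theorem 2.3]{J}.

\begin{theorem}\label{T-short}
If $k\geq1$ and $kX^{1/2+\delta}\leq\Delta\leq\min(kX^{2/3-\delta},X)$, then
\[
\E_h\int_X^{2X}|\cS(x+\Delta;h/k)-\cS(x;h/k)|^2\dd x\geq(\rho+o(1))\Delta X,
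\]
with equality when $\Delta\geq kX^{9/14+\delta}$.
\end{theorem}

Finally we treat individual numerators, which were left open in \cite{J}.

\begin{theorem}\label{T-single}
Let $k\leq X^{1/3-\delta}$. For every $h\in\Z_k^\times$,
\[
\frac1{kX^{5/3}}\int_X^{2X}|\cS(x;h/k)|^2\dd x\geq\mathfrak C(h/k)-X^{-\delta/500}.
\]
For all but at most $\varphi(k)X^{-\delta/500}$ values of $h$, the left-hand side is also at most $\mathfrak C(h/k)+X^{-\delta/500}$. Every $\mathfrak C(h/k)$ is positive, but the infimum of these numbers over all fractions is zero.
\end{theorem}

\noindent In particular there is an asymptotic formula for every fixed fraction. The last assertion shows that the uniform lower bound in Theorem \ref{T-long} is false without the average over $h$. We do not reach the ranges $k>X^{1/2}$ and $\Delta<kX^{1/2}$, and the pointwise conjecture \eqref{conj} remains open.

Sections \ref{S-voronoi}--\ref{S-smooth} develop the Voronoi identities and the orthogonality of their terms. Sections \ref{S-sieve} and \ref{S-error} bound the smoothing error. The mean square theorems are proved in Sections \ref{S-long} and \ref{S-short}, and Theorem \ref{T-omega} in Section \ref{S-omega}.

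\section{Notation}

\noindent We write $e(x)=e^{2\pi ix}$ and $\widehat f(\xi)=\int f(t)e(-t\xi)\dd t$. Cube roots are real, also for negative numbers. A bar over a residue denotes its inverse. The functions $\tau$ and $\omega$ count divisors and distinct prime factors. The positive number $\eps$ is arbitrarily small and may change from line to line, while $A$, when it is an exponent, is arbitrarily large. Implied constants may depend on the form and on all fixed quantities.

\section{The Voronoi summation formula and its kernel}\label{S-voronoi}

\noindent The coefficients $A(d,m)$ are multiplicative, $A(1,m)=\overline{A(m,1)}$, and
\begin{equation}\label{hecke}
A(d,m)=\sum_{\ell\mid(d,m)}\mu(\ell)A(d/\ell,1)A(1,m/\ell);
\end{equation}
see \cite{Goldfeld}. By Kim and Sarnak \cite[Appendix 2]{Kim}, the Satake parameters at $p$ have modulus at most $p^{5/14}$, and the Langlands parameters $\alpha_1,\alpha_2,\alpha_3$ satisfy $|\mathrm{Re}\,\alpha_l|\leq5/14$. The Rankin--Selberg $L$-function
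\[
R(s)=\sum_{n\geq1}\mathfrak r(n)n^{-s}=\zeta(3s)\sum_{d,m\geq1}|A(d,m)|^2(d^2m)^{-s}
\]
has degree nine and non-negative coefficients. Landau's theorem \cite{Landau} therefore gives, with $c_0>0$,
\begin{equation}\label{RS}
\sum_{n\leq x}\mathfrak r(n)=c_0x+O(x^{4/5+\eps}).
\end{equation}
Put $\beta(n):=\sum_{d^2\mid n}d^{1/2}|A(d,|n|/d^2)|$. Then
\begin{equation}\label{beta}
|B(n;h/k)|\leq\tau(k)\beta(n),\qquad\beta(n)\ll|n|^{3/7+\eps},\qquad\sum_{1\leq n\leq N}\beta(n)^2\ll N^{1+\eps}.
\end{equation}
The first two bounds follow from those of Weil and Kim--Sarnak. For the third, \eqref{hecke} and \eqref{RS} bound the sum by
\[
N^\eps\sum_{\ell^3d^2m\leq N}\ell d\,|A(d,1)A(1,m)|^2\ll N^{1+\eps}\sum_{d\leq N}\frac{|A(d,1)|^2}d .
\]

\begin{lemma}\label{voronoi}
There is a real-analytic function $J$ on $\R\setminus\{0\}$ with the following properties. With $\cH f(y):=\int_0^\infty f(t)J(yt)\dd t$, we have for $f\in C_c^\infty(0,\infty)$
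\begin{equation}\label{vor}
\sum_{m\geq1}A(m,1)\,e\!\left(\frac{mh}k\right)f(m)=k^{-3/2}\sum_{n\neq0}B(n;h/k)\,\cH f\!\left(\frac n{k^3}\right).
\end{equation}
For $|y|\leq1$ we have $y^jJ^{(j)}(y)\ll_j|y|^{-2/5}$. As $y\to\pm\infty$ there is an asymptotic expansion
\begin{equation}\label{Jexp}
J(y)\sim e(3y^{1/3})\sum_{j\geq1}c_j^\pm|y|^{-j/3},\qquad c_1^\pm=\pm i/\sqrt3,
\end{equation}
which may be differentiated termwise. For bounded $f$ of bounded support,
\begin{equation}\label{isometry}
\int_\R|\cH f(y)|^2\dd y=\int_0^\infty|f(t)|^2\dd t.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{vor} is the Voronoi formula of \cite{MS,GL}. There, for $y>0$,
\[
\cH f(\pm y)=\frac1{4\pi i}\int_{(1/2)}(\gamma_0\pm\gamma_1)(s)\widetilde f(s)y^{s-1}\dd s,\qquad
\gamma_j(s)=i^{-j}\pi^{3s-3/2}\prod_{l=1}^3\frac{\Gamma(\frac{1-s+j+\alpha_l}2)}{\Gamma(\frac{s+j-\alpha_l}2)},
\]
where $\widetilde f$ is the Mellin transform. The kernel $J$ is the same integral without $\widetilde f$, taken along a contour whose ends lie far to the left. For this and for \eqref{Jexp} see Qi \cite[Sections 3.3 and 14]{Qi}. The $\gamma_j$ have no poles in $\mathrm{Re}\,s<9/14$. Moving the bounded part of the contour to $\mathrm{Re}\,s=3/5$ and closing it to the right gives the bounds near $0$. Since $\{\overline{\alpha_l}\}=\{-\alpha_l\}$, we have $|\gamma_j(1/2+it)|=1$. Plancherel's theorem then gives \eqref{isometry} for $f\in C_c^\infty(0,\infty)$. The general case follows by approximation, as $J$ is locally square-integrable.
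\end{proof}

Let $J_1(y):=\int_0^yJ(t)\dd t$. Integrating \eqref{Jexp} by parts gives, with constants $\kappa_\pm$,
\begin{equation}\label{J1exp}
J_1(y)\sim\kappa_\pm+e(3y^{1/3})\sum_{j\geq-1}d_j^\pm|y|^{-j/3}\qquad(y\to\pm\infty),
\end{equation}
and for all real $y$
\begin{equation}\label{J1main}
J_1(y)=\frac{y^{1/3}e(3y^{1/3})}{2\pi\sqrt3}+O(1).
\end{equation}
Writing $J(y)=W_0(y)e(3y^{1/3})$ and $J_1(y)=W_1(y)e(3y^{1/3})$, we have
\begin{equation}\label{Wbounds}
|W_0(y)|+|yW_0'(y)|\ll|y|^{-2/5}+|y|^{-1/3},\qquad|W_1(y)|+|yW_1'(y)|\ll\min(|y|^{3/5},|y|^{1/3}).
\end{equation}

\section{The dual coefficients on average over the numerator}

\noindent Put $g_k(n):=\E_h|B(n;h/k)|^2$, an even function of $n$. For $p^r\,\|\,k$, $j\geq0$ and $p\nmid u$, let
\[
b_j(u):=p^{-r/2}\sum_{0\leq i\leq\min(r,j/2)}p^iA(p^i,p^{j-2i})S(u,p^{j-2i};p^{r-i}).
\]
Twisted multiplicativity of Kloosterman sums gives
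\begin{equation}\label{factor}
B(n;h/k)=A(1,n^*)\prod_{p^r\|k}b_j\!\left(\overline h\,n_p\,\overline{(k/p^r)}^{\,2}\right).
\end{equation}
Here $n^*$ is the largest divisor of $|n|$ coprime to $k$, and in the factor at $p$ we write $n=p^jn_p$ with $p\nmid n_p$. As $h$ varies, the arguments of the factors are independent and uniformly distributed units.

Write $a_i:=A(p^i,1)$, and let coefficients with a negative exponent be zero. For $l\geq1$ the sum $S(u,p^l;p^s)$ equals $1$, $-1$ or $0$ according as $s=0$, $s=1$ or $s\geq2$. Hence
\begin{equation}\label{local}
b_j(u)=\begin{cases}
p^{i-r/2}a_iS(u,1;p^{r-i})&\text{if }j=2i\leq2r-2,\\
0&\text{if $j<2r-2$ is odd,}\\
-p^{r/2-1}c_l&\text{if }j=2r-2+l,\ l\geq1,
\end{cases}
\end{equation}
where $c_l:=A(p^{r-1},p^l)-pA(p^r,p^{l-2})$. Opening the Kloosterman sums shows that, for units $\xi,\xi'$ and $s\geq1$,
\begin{equation}\label{klcorr}
\E_uS(u\xi,1;p^s)S(u\xi',1;p^s)=\frac{p^sS(\xi-\xi',0;p^s)-1_{s=1}}{\varphi(p^s)},\qquad\E_uS(u,1;p)=\frac1{p-1}.
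\end{equation}

\begin{lemma}\label{corr}
We have $g_k(n)\leq\beta(n)^2$, $g_k(1)>1/3$, and
\[
\left|\E_hB(n;h/k)\overline{B(n';h/k)}\right|\leq3^{\omega(k)}\frac{(n-n',k)}k\sqrt{g_k(n)g_k(n')}.
\]
\end{lemma}

\begin{proof}
Since $\sum_{a\bmod c}S(a,m;c)^2=c\varphi(c)$, we have $\E_hS(\overline h,m;c)^2\leq c$ for $c\mid k$. Minkowski's inequality gives the first claim. By \eqref{klcorr}, $g_k(1)=\prod_{p\|k}(1-\frac1{p(p-1)})>1/3$.

For the last claim it suffices to bound the correlation of the factors at $p$, divided by their $L^2$-norms, by $3(n-n',p^r)/p^r$. The Cauchy--Schwarz inequality does this if $p^r\mid n-n'$, so assume otherwise. Let $j\leq j'$ be the exponents of $p$ in $n$ and $n'$. By \eqref{local} we may assume $j=2i\leq2r-2$.

Suppose $i\leq r-2$, and put $c=p^{r-i}$. If $j'>j$, then $b_{j'}$ has period $c/p$, while $b_j$ has mean zero on each reduced class modulo $c/p$. So the correlation vanishes. If $j'=j$, then \eqref{klcorr} bounds the ratio by $2(n_p-n_p',c)/c\leq2(n-n',p^r)/p^r$.

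If $i=r-1$, then $p^{r-1}\mid n-n'$, and we need the bound $3/p$. This is trivial for $p\leq3$. Otherwise \eqref{klcorr} gives the ratio $(p+1)/(p^2-p-1)$ if $j'=j$, and $((p-1)(p^2-p-1))^{-1/2}$ if $j'>j$. Both are at most $3/p$.
\end{proof}

The mean value of $g_k$ turns out not to depend on $k$.

\begin{lemma}\label{mean}
For all $k\geq1$ and $x>0$ we have $\sum_{1\leq n\leq x}g_k(n)=\rho x+O(e^{\eps\omega(k)}x^{7/8})$.
\end{lemma}

\begin{proof}
By \eqref{factor}, $\sum_{n\geq1}g_k(n)n^{-s}=R(s)\prod_pG_p(s)/R_p(s)$, where $R_p$ is the Euler factor of $R$ and
\[
G_p(s)=\sum_j|a_j|^2p^{-js}\quad(p\nmid k),\qquad G_p(s)=\sum_j\E_u|b_j(u)|^2p^{-js}\quad(p\mid k).
\]
Expand $G_p/R_p$ in powers of $p^{-s}$, and let $N_p$ be the sum of the absolute values of the terms at $s=7/8$. For $p\mid k$ we have $\E_u|b_j|^2\leq\beta(p^j)^2\ll p^{j(6/7+\eps)}$, so $N_p\leq1+O(p^{-1/60})$.

For $p\nmid k$ the coefficient of $p^{-s}$ vanishes, and that of $p^{-js}$ is $\ll j^4m_p^{2j}$. Here $m_p$ is the largest modulus of a Satake parameter, so $m_p\leq p^{5/14}$ and $m_p\ll1+|a_1|$. Thus $N_p=1+O((1+|a_1|^2)p^{-29/28})$, and \eqref{RS} gives $\prod_pN_p\ll e^{\eps\omega(k)}$.

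Convolving with \eqref{RS} proves the formula with $c_0\prod_pG_p(1)/R_p(1)$ in place of $\rho$. For $k=1$ this constant is $\rho$, so it remains to show that $G_p(1)=\sum_j|a_j|^2p^{-j}$ also when $p^r\,\|\,k$. By \eqref{local} and \eqref{klcorr} this amounts to
\begin{equation}\label{parseval}
\sum_{l\geq1}|c_l|^2p^{-l}=\frac{|a_{r-1}|^2}{p-1}+\sum_{l\geq0}|a_{r+l}|^2p^{-l}.
\end{equation}
Let $P(z)=1-a_1z+\overline{a_1}z^2-z^3=(\sum a_jz^j)^{-1}$, let $P^*$ have the conjugate coefficients, and put
\[
U(z)=\sum_{l\geq0}a_{r+l}z^l-\frac{a_{r-1}}{(p-1)z},\qquad V(w)=\sum_{l\geq1}c_lw^l-\frac{a_{r-1}}{p-1}.
\]
By \eqref{hecke}, $P^*(w)\sum_lA(p^i,p^l)w^l=a_i-a_{i-1}w$. This and the recurrence for $a_j$ give
\begin{align*}
P(z)U(z)&=a_r+a_{r-2}z+\frac{a_{r-1}}{p-1}\left(-z^{-1}+a_1-p\overline{a_1}z+pz^2\right),\\
P^*(w)V(w)&=-pa_rw^2-a_{r-2}w+\frac{a_{r-1}}{p-1}\left(-1+p\overline{a_1}w-pa_1w^2+p^2w^3\right).
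\end{align*}
So $P^*(w)V(w)=-pw^2P(z)U(z)$ for $z=1/(pw)$. On the circle $|w|=p^{-1/2}$ we have $z=\overline w$ and $|P(z)|=|P^*(w)|\neq0$, whence $|V(w)|=|U(\overline w)|$. Parseval's identity on this circle is \eqref{parseval}.
\end{proof}

\begin{lemma}\label{orth}
For complex numbers $z_n$ and $N\geq1$,
\begin{equation}\label{orth-h}
\E_h\Big|\sum_{0<|n|\leq N}z_nB(n;h/k)\Big|^2\ll(1+k^{\eps-1}N)\sum_ng_k(n)|z_n|^2.
\end{equation}
Now let $k\leq X$ and $N\leq X^3$, and let $I\subset[X/2,5X]$ be an interval. If $|z_n(x)|+X|z_n'(x)|\leq Z_n$ on $I$, then
\begin{multline}\label{orth-x}
\E_h\int_I\Big|\sum_{0<|n|\leq N}z_n(x)B(n;h/k)\,e\!\left(\frac{3(nx)^{1/3}}k\right)\Big|^2\dd x\\
=\sum_ng_k(n)\int_I|z_n(x)|^2\dd x+O\Big(X^{2/3+\eps}N^{2/3}\sum_ng_k(n)Z_n^2\Big).
\end{multline}
For a single $h$, \eqref{orth-x} holds with $|B(n;h/k)|^2$ in place of $g_k(n)$ and with the error term multiplied by $k$.
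\end{lemma}

\begin{proof}
Expand the squares, apply Lemma \ref{corr}, and use $2|ab|\leq|a|^2+|b|^2$. Then \eqref{orth-h} follows from $\sum_{1\leq j\leq2N}(j,k)\leq2N\tau(k)$. For \eqref{orth-x}, one integration by parts bounds the integral attached to $n\neq n'$ by
\[
\ll\frac{Z_nZ_{n'}kX^{2/3}}{|n^{1/3}-n'^{1/3}|}\ll\frac{Z_nZ_{n'}kX^{2/3}N^{2/3}}{|n-n'|},
\]
and $\sum_{1\leq j\leq2N}(j,k)/j\ll X^\eps$. For a single $h$, omit the use of Lemma \ref{corr}.
\end{proof}

\section{Truncated Voronoi identities for smoothed sums}\label{S-smooth}

\noindent Fix a smooth $\psi\geq0$ supported in $[0,1]$ with integral $1$. Define
\[
\cS_Y(x;h/k):=\int\psi(u)\cS(x+Yu;h/k)\dd u=\sum_{m\geq1}A(m,1)\,e\!\left(\frac{mh}k\right)f_x(m),
\]
where $f_x(t):=\int\psi(u)1_{t\leq x+Yu}\dd u$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{jensen}
\int_X^{2X-Y}|\cS_Y(x;h/k)|^2\dd x\leq\int_X^{2X}|\cS(x;h/k)|^2\dd x,
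\end{equation}
and the same holds for the differences between the values at $x+\Delta$ and $x$. For real $n\neq0$ put
\[
\phi_x(n):=k^{-3/2}\cH f_x\!\left(\frac n{k^3}\right)=\frac{k^{3/2}}n\int\psi(u)J_1\!\left(\frac{n(x+Yu)}{k^3}\right)\dd u.
\]
In this section $0<\eta\leq1/100$ is fixed, $X\leq x\leq3X$, and
\begin{equation}\label{YN}
kX^{1/2}\leq Y\leq\min(X,kX^{2/3}),\qquad N:=X^{2+\eta}(k/Y)^3.
\end{equation}
For $\pm n>N$, the phase arising from \eqref{J1exp} has $u$-derivative of size $X^{\eta/3}(|n|/N)^{1/3}$. Repeated integration by parts gives
\begin{equation}\label{phitail}
\phi_x(n)=\frac{k^{3/2}}n\left(\kappa_\pm+O\big((X|n|/N)^{-A}\big)\right)\qquad(\pm n>N).
\end{equation}

\begin{lemma}\label{trunc}
We have $\cS_Y(x;h/k)=\mathcal V(x;h/k)+E(h)+O(X^{-1})$, where
\[
\mathcal V(x;h/k):=\sum_{0<|n|\leq N}B(n;h/k)\phi_x(n).
\]
The term $E(h)$ does not depend on $x$, and satisfies $E(h)\ll k^{3/2}X^\eps$ and $\E_h|E(h)|^2\ll X^\eps Y$.
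\end{lemma}

\begin{proof}
Fix a smooth $\upsilon$ which is $0$ for $t\leq1/2$ and $1$ for $t\geq1$, and apply \eqref{vor} to $f=\upsilon f_x=f_x-(1-\upsilon)$. Then $k^{-3/2}\cH f(n/k^3)=\phi_x(n)-k^{3/2}s_n/n$, where $s_n=\int\upsilon'(u)J_1(nu/k^3)\dd u$. By \eqref{J1exp} and \eqref{Wbounds},
\[
s_n=\kappa_\pm+O((1+|n|/k^3)^{-A}),\qquad s_n\ll\min(1,|n|/k^3)^{1/2}.
\]
By \eqref{phitail}, the identity holds with $E(h)=k^{3/2}\sum_{n\neq0}B(n;h/k)(\kappa_\pm1_{|n|>N}-s_n)/n$. The pointwise bound follows from \eqref{beta}.

Split this sum at $N$ and into dyadic blocks $|n|\asymp M$. By \eqref{orth-h}, the mean square of a block is
\[
\ll(kM)^\eps(k^3/M+k^2)\max_n|\kappa_\pm1_{|n|>N}-s_n|^2.
\]
Summing gives $\E_h|E(h)|^2\ll X^\eps(k^2+k^3/N)$, and both terms in the bracket are at most $Y$ by \eqref{YN}.
\end{proof}

\begin{lemma}\label{amp}
Let $0<|n|\leq N$ be real, put $y=|n|X/k^3$, and write $\|z\|:=|z|+X|\partial_xz|+|n\partial_nz|$. Then
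\begin{equation}\label{amp-long}
\big\|\phi_x(n)e(-3(nx)^{1/3}/k)\big\|\ll X^{\eta/3}k^{3/2}|n|^{-1}\min(y^{3/5},y^{1/3}),
\end{equation}
and for $Y\leq\Delta\leq X$,
\begin{equation}\label{amp-short}
\big\|(\phi_{x+\Delta}(n)-\phi_x(n))e(-3(nx)^{1/3}/k)\big\|\ll X^{\eta/3}\Delta^2Y^{-1}k^{-3/2}(y^{-2/5}+y^{-1/3}).
\end{equation}
If $y\geq1$, then $\phi_x(n)\ll k^{1/2}X^{1/3}|n|^{-2/3}$, and
\begin{align}
\phi_x(n)&=\frac{k^{3/2}}nJ_1\!\left(\frac{nx}{k^3}\right)+O\!\left(\frac Y{k^{1/2}(|n|X)^{1/3}}\right),\label{phi1}\\
\phi_x(n)&=\frac{k^{1/2}x^{1/3}}{2\pi\sqrt3\,|n|^{2/3}}\,e\!\left(\frac{3(nx)^{1/3}}k\right)\widehat\psi\!\left(-\frac{Yn^{1/3}}{kx^{2/3}}\right)+O\!\left(\frac{k^{3/2}X^\eta}{|n|}\right).\label{phi2}
\end{align}
\end{lemma}

\begin{proof}
Note that $y^{1/3}\leq X^{1+\eta/3}/Y$. So $\Theta(v)=3n^{1/3}((x+v)^{1/3}-x^{1/3})/k$ satisfies $\|\Theta(v)\|\ll X^{\eta/3}v/Y$ for $0\leq v\leq2X$. The functions in \eqref{amp-long} and \eqref{amp-short} are
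\[
\frac{k^{3/2}}n\int\psi(u)W_1\!\left(\frac{n(x+Yu)}{k^3}\right)e(\Theta(Yu))\dd u,\qquad
k^{-3/2}\int_0^{2\Delta}(f_\Delta-f_0)(v)W_0\!\left(\frac{n(x+v)}{k^3}\right)e(\Theta(v))\dd v,
\]
and \eqref{Wbounds} gives the three upper bounds. The mean value theorem gives \eqref{phi1}. For \eqref{phi2}, insert \eqref{J1main} and use Taylor's formula in $u$. The error in the integral is $\ll1+y^{1/3}Y/X+y^{2/3}Y^2/X^2\ll X^\eta$.
\end{proof}

\section{A large sieve inequality for Kloosterman sums}\label{S-sieve}

\noindent We begin with a bilinear estimate. The mixed second derivative of its phase is allowed to vanish.

\begin{lemma}\label{bilinear}
Let $C\geq1/2$, let $D,G\in\R$, and suppose $F:=|D|C^{-2}+|G|>0$. Let $c$ and $c'$ each run through the integers in $[C,2C]$ lying in one residue class modulo $\ell$, and let $K\geq1+C/\ell$. Then
\[
\sum_{c,c'}y_cy'_{c'}\,e\!\left(\frac D{cc'}+G\Big(\frac c{c'}+\frac{c'}c\Big)\right)\ll\left(KF^{-1/4}+K^{1/2}F^{1/4}\right)\log(2+F)\,\|y\|_2\|y'\|_2.
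\]
\end{lemma}

\begin{proof}
We may assume $F\geq1$. By the Cauchy--Schwarz inequality, the squared norm of the form is at most
\[
\max_{c_1}\sum_{c_2}\Big|\sum_ce(Uc+V/c)\Big|,\qquad V=\frac{(c_1-c_2)(Gc_1c_2-D)}{c_1c_2},
\]
where $U$ does not depend on $c$. We have $|V|\leq CF$. The second derivative test \cite[Theorem 5.9]{Titchmarsh} and the trivial bound show that the inner sum is $\ll F^{1/2}+K\min(1,(C/|V|)^{1/2})$.

For fixed $c_1$, the quantity $c_1c_2V/C^3$ is a polynomial of degree at most two in $t=c_2/C\in[1,2]$, and one of its coefficients has modulus at least $F/2$. The set where it has modulus at most $4s$ therefore consists of at most two intervals, of length $\ll(s/F)^{1/2}$. Hence $|V|\leq sC$ for $\ll1+K(s/F)^{1/2}$ values of $c_2$. Summing over dyadic $s\in[1,2F]$, we find that the squared norm is $\ll KF^{1/2}+K^2F^{-1/2}\log(2+F)$.
\end{proof}

\begin{proposition}\label{sieve}
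Let $C\geq1/2$, $L>0$, $T\geq1$ and $LT\leq M_0\leq2LT$. Let $\lambda_0,\lambda_1\in\R$, and let $\mathcal C\subset[C,2C]$ be a set of integers such that $v_c:=\lambda_0+\lambda_1c$ is an integer for every $c\in\mathcal C$. Then, for complex numbers $z_m$,
\[
\sum_{c\in\mathcal C}\frac1c\Big|\sum_{M_0\leq m\leq M_0+L}z_mS(v_c,\pm m;c)\Big|^2\ll\big(CT(2+|\lambda_0|)\big)^\eps\,\mathcal D\sum_m|z_m|^2,
\]
where
\[
\mathcal D:=L+C^2\left(T^{-1/4}+(C/L)^{1/2}T^{1/4}+(|\lambda_0|/L)^{1/4}\right).
\]
\end{proposition}

\begin{proof}
The sign can be absorbed into $v_c$. If $L\leq C$, then $\sum_mS(v_c,m;c)^2\leq2c^2$, and the Cauchy--Schwarz inequality suffices. So let $L>C$.

Fix a Schwartz function $W\geq1_{[0,1]}$ with $\widehat W$ supported in $[-1,1]$. By duality it is enough to bound
\[
\sum_{m\in\Z}W\!\left(\frac{m-M_0}L\right)\Big|\sum_{c\in\mathcal C}\frac{y_c}{\sqrt c}S(v_c,m;c)\Big|^2\qquad\text{for }\|y\|_2=1.
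\]
By Poisson summation this equals
\begin{equation}\label{poisson}
L\sum_{c,c'}\frac{y_c\overline{y_{c'}}}{\sqrt{cc'}}\sum_{x,x'}e\!\left(\frac{v_c\overline x}c-\frac{v_{c'}\overline{x'}}{c'}+\frac{M_0\nu}{cc'}\right)\widehat W\!\left(-\frac{L\nu}{cc'}\right),\qquad\nu:=xc'-x'c.
\end{equation}
Here $(x/c,x'/c')$ runs over pairs of reduced fractions modulo simultaneous translation by integers. The terms with $\nu=0$ have $c=c'$ and $x=x'$, and contribute $O(L)$. The others have $0<|\nu|\leq P:=4C^2/L\leq4C$.

Fix $\nu\neq0$, and complete the fractions to matrices in $\mathrm{SL}_2(\Z)$:
\[
\sigma=\begin{pmatrix}x&*\\c&\overline x\end{pmatrix},\qquad\sigma'=\begin{pmatrix}x'&*\\c'&\overline{x'}\end{pmatrix},\qquad\sigma'^{-1}\sigma=\begin{pmatrix}s'&*\\-\nu&s\end{pmatrix}.
\]
Exactly one choice of the integers $\overline x,\overline{x'}$ gives $0\leq s,s'<|\nu|$. Then $ss'\equiv1\pmod\nu$, and
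\begin{equation}\label{xbar}
\overline x=\frac{c'-sc}\nu,\qquad\overline{x'}=\frac{s'c'-c}\nu.
\end{equation}
Conversely, a unit $s$ modulo $\nu$ determines $\sigma'^{-1}\sigma$. If $(c'-sc)/\nu$ is an integer coprime to $c$, it also determines $\sigma$ up to translation, and hence exactly one pair of fractions with denominators $c,c'$. So we may sum over units $s$ modulo $\nu$, inserting the factor
\[
\sum_{r\geq1}\mu(r)\,1_{r\mid c}\,1_{r\nu\mid c'-sc}.
\]
By \eqref{xbar}, the phase in \eqref{poisson} equals
\[
\frac{M_0\nu}{cc'}+\frac{\lambda_0}\nu\left(\frac c{c'}+\frac{c'}c\right)+\frac{\lambda_1(1-s)c+\lambda_1(1-s')c'-\lambda_0(s+s')}\nu.
\]
For fixed $\nu$ and $s$, the last fraction can be absorbed into $y_c$ and $y_{c'}$. The factor $\widehat W(-L\nu/(cc'))$ is a function of $cc'/C^2\in[1,4]$ with bounded derivatives, so Mellin inversion separates its variables at bounded cost.

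For fixed $r$, the conditions on $c,c'$ say that $c\equiv rt$ and $c'\equiv rst\pmod{r\nu}$ for some $t$ modulo $\nu$. For each $t$ apply Lemma \ref{bilinear} with $\ell=r|\nu|$, $K\asymp C/|\nu|$ and
\[
F=F_\nu\asymp|\nu|T/P+|\lambda_0/\nu|.
\]
Since $t\mapsto st$ is a permutation, the products of the norms sum over $t$ to at most $\sum_{r\mid c}|y_c|^2$. The sum of this over $r$ is $\ll C^\eps$. There are at most $|\nu|$ values of $s$. Up to the factor $(CT(2+|\lambda_0|))^\eps$, the terms with $\nu\neq0$ therefore contribute
\[
\ll\frac LC\sum_{1\leq\nu\leq P}\left(CF_\nu^{-1/4}+(C\nu)^{1/2}F_\nu^{1/4}\right)
\ll\frac{LP}C\left(CT^{-1/4}+(CP)^{1/2}T^{1/4}+C^{1/2}(P|\lambda_0|)^{1/4}\right).
\]
As $LP=4C^2$, this is $\ll\mathcal D$.
\end{proof}

\section{Second moment of the smoothing error}\label{S-error}

\noindent The following estimate is what turns our lower bounds into asymptotic formulae.

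\begin{proposition}\label{tail}
If $2kX^{9/14}\leq Y\leq X$, then
\[
\E_h\int_X^{3X}|\cS(x;h/k)-\cS_Y(x;h/k)|^2\dd x\ll X^{1+\eps}Y.
\]
\end{proposition}

\begin{proof}
Put $Q=X^{5/14}$, so that $k\leq Q/2$. Fix a smooth $w$ supported in $[1/2,5]$ and equal to $1$ on $[1,4]$, and let $F(\alpha)=\sum_mA(m,1)w(m/X)e(m\alpha)$. For $X\leq x\leq3X$,
\[
\cS_Y(x;h/k)-\cS(x;h/k)=\sum_mA(m,1)w(m/X)e(mh/k)\chi(m-x),\qquad\chi(v)=1_{v>0}f_0(v).
\]
The function $\chi$ is supported in $[0,Y]$ and has total variation $2$, so $\widehat\chi(\theta)\ll\min(Y,|\theta|^{-1})$. By Plancherel's theorem it suffices to prove
\begin{equation}\label{goal}
\sum_{\substack{1\leq h\leq k\\(h,k)=1}}\int_\R|F(h/k+\theta)|^2\min(Y,|\theta|^{-1})^2\dd\theta\ll kX^{1+\eps}Y.
\end{equation}

We first record a bound for one arc. Let $(a,q)=1$, $1\leq H\leq X/q$ and $|\xi|\leq1/(qH)$, and apply \eqref{vor} to $w(t/X)e(\xi t)$. If $|n|>X^{2+\eps}H^{-3}$, then $(|n|X)^{1/3}/q\geq X^{\eps/3}\max(1,X|\xi|)$. These terms are negligible by \eqref{Jexp} and integration by parts. Plancherel's theorem applied to the remaining ones gives
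\begin{equation}\label{arc}
\int_{|\xi|\leq1/(qH)}|F(a/q+\xi)|^2\dd\xi\ll\frac1{q^3}\int_{X/2}^{5X}\Big|\sum_{0<|n|\leq X^{2+\eps}H^{-3}}B(n;a/q)J\!\left(\frac{nx}{q^3}\right)\Big|^2\dd x+X^{-A}.
\end{equation}

\emph{The range $|\theta|\leq1/(kQ)$.} Use \eqref{arc} with $a/q=h/k$, and then \eqref{orth-x}. By \eqref{Wbounds} we may take $Z_n^2\ll X^\eps/(kH|n|)$. This gives
\[
\sum_h\int_{|\theta|\leq1/(kH)}|F(h/k+\theta)|^2\dd\theta\ll X^\eps\left(\frac XH+\frac{X^2}{H^3}\right).
\]
Multiply by $(kH)^2$ and sum over dyadic $H\in[Q,Y/k]$. The contribution to \eqref{goal} is $\ll X^\eps(kXY+k^2X^2/Q)\ll kX^{1+\eps}Y$.

\emph{The range $|\theta|>1/(kQ)$.} By Dirichlet's theorem, $h/k+\theta=a/q+\xi$ with $(a,q)=1$, $q\leq Q$ and $|\xi|\leq1/(qQ)$. The integer $b=ak-hq$ is non-zero, since otherwise $q=k$ and $\theta=\xi$. As $k\leq Q/2$, we have $|\theta|\geq|b|/(2kq)$. The data $q$, $b$ and $a\bmod q$ determine $h$. Hence this range contributes
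\[
\ll k^2\sum_{b\neq0}\frac1{b^2}\sum_{q\leq Q}q^2\sum_{\substack{a\in\Z_q^\times\\ak\equiv b\ (q)}}\int_{|\xi|\leq1/(qQ)}|F(a/q+\xi)|^2\dd\xi.
\]
Every class modulo $q$ contains some $b$ with $0<|b|\leq q$, so we may restrict to $|b|\leq Q$ at the cost of a constant. The congruence says that $b\overline a=k+uq$ for an integer $u$, and the choice of $\overline a$ lets us take $0\leq u<|b|$.

Fix $b$ and $u$, and let $\mathcal Q$ be the set of $q\leq Q$ for which $v_q=(k+uq)/b$ is an integer coprime to $q$. Since $\sum_{b,u}b^{-2}\ll\log X$, it is enough to show that
\begin{equation}\label{family}
\sum_{q\in\mathcal Q}q^2\int_{|\xi|\leq1/(qQ)}|F(\overline{v_q}/q+\xi)|^2\dd\xi\ll X^{23/14+\eps}.
\end{equation}

Apply \eqref{arc} with $H=Q$, substitute $x=q^3y$, and split $q$ and $n$ dyadically. We are left with sums
\[
\Sigma=R^2\sum_{\substack{q\in\mathcal Q\\R\leq q<2R}}\int w_1(y/U)\Big|\sum_{M\leq\pm n<2M}B(n;\overline{v_q}/q)J(ny)\Big|^2\dd y,\qquad U=X/R^3,
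\]
where $R\leq Q$, $w_1\geq0$ is a fixed function in $C_c^\infty(0,\infty)$, and
\begin{equation}\label{Tbound}
T:=(MU)^{1/3}\leq X^{1+\eps}/(RQ).
\end{equation}
If $T\leq X^\eps$, then \eqref{beta} and \eqref{Wbounds} bound the inner sum by $X^{O(\eps)}/U$. In that case $\Sigma\ll X^{O(\eps)}Q^6/X$, which is acceptable.

Let $T>X^\eps$. Insert \eqref{Bdef}, write $n=\pm d^2m$ and $q=dc$, and take the sum over $d\mid q$ outside the square by the Cauchy--Schwarz inequality. For each $d$, cut the range of $m$ into intervals of length
\[
L=\frac{X^\eps M}{d^2T}=\frac{X^\eps R^3T^2}{d^2X}.
\]
For $m,m'$ in non-adjacent intervals, $|n^{1/3}-n'^{1/3}|U^{1/3}\gg X^\eps$, so the integral of $w_1(y/U)J(ny)\overline{J(n'y)}$ is negligible by \eqref{Jexp}. Thus the sum over the intervals can also be taken outside the square, at the cost of a constant.

For fixed $y$, $d$ and interval, the coefficients $A(d,m)J(\pm d^2my)\ll|A(d,m)|/T$ do not depend on $c$, and $v_q=k/b+(ud/b)c$. So Proposition \ref{sieve} applies, with $C=R/d$, $|\lambda_0|\leq k$ and $TX^{-\eps}$ in place of $T$. Each term of $\mathcal D$ decreases with $d$; let $\mathcal D_1$ be its value at $d=1$. Since $\sum_{d^2m<2M}d|A(d,m)|^2\ll M^{1+\eps}$ by \eqref{beta}, we obtain
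\[
X^{-O(\eps)}\Sigma\ll R^2UT^{-2}M\mathcal D_1=R^2T\mathcal D_1,
\]
and therefore
\[
X^{-O(\eps)}\Sigma\ll\frac{R^5T^3}X+R^4T^{3/4}+R^3T^{1/4}X^{1/2}+R^{13/4}T^{1/2}(kX)^{1/4}.
\]
Insert \eqref{Tbound}, and then use $R\leq Q$ and $k\leq Q$. This gives
\[
X^{-O(\eps)}\Sigma\ll X^2/Q+X^{3/4}Q^{5/2}\ll X^{23/14},
\]
which proves \eqref{family}.
\end{proof}

\section{Second moments of long sums}\label{S-long}

\noindent Let $k\leq X^{1/3}$ and assume \eqref{YN}. By Lemma \ref{amp},
\[
|\phi_x(n)|^2=\frac{k^3}{n^2}\left|J_1\!\left(\frac{nx}{k^3}\right)\right|^2+O\!\left(\frac Y{|n|}\right)\qquad(1\leq|n|\leq N).
\]
Apply \eqref{orth-x} with the bound \eqref{amp-long}, and complete the sum over $n$ using \eqref{beta}. For any interval $I\subset[X,2X]$ this gives
\begin{equation}\label{Vms}
\E_h\int_I|\mathcal V|^2\dd x=\sum_{n\neq0}g_k(n)\frac{k^3}{n^2}\int_I\left|J_1\!\left(\frac{nx}{k^3}\right)\right|^2\dd x+O\!\left(X^{1+\eps}Y+kX^{4/3+\eta}N^{2/3}\right).
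\end{equation}
For a single $h$ the same holds with $|B(n;h/k)|^2$ in place of $g_k(n)$ and the last error term multiplied by $k$.

\begin{proof}[Proof of Theorem \ref{T-long}]
Lemma \ref{corr} and \eqref{beta} give $\mathfrak C_k\asymp1$. Take $Y=2kX^{9/14}$, $\eta=1/100$ and $I=[X,2X]$. Then $N\leq X^{1/12}$, and the error in \eqref{Vms} is $O(X^{1+\eps}Y)$. Let $\mathcal M$ be the main term there. By \eqref{J1main},
\[
\mathcal M=\mathfrak C_kkX^{5/3}+O(k^2X^{4/3})\ll kX^{5/3}.
\]
By Lemma \ref{trunc} and Proposition \ref{tail}, $\E_h\int_I|\cS-\mathcal V|^2\dd x\ll X^{1+\eps}Y$. The Cauchy--Schwarz inequality now gives
\[
\E_h\int_X^{2X}|\cS(x;h/k)|^2\dd x=\mathcal M+O(kX^{5/3-1/84+\eps}).
\]

It remains to show that $\mathcal M\gg kX^{5/3}$ also when $k\asymp X^{1/3}$. The function $y^{-2/3}\int_1^2|J_1(yt)|^2\dd t$ is continuous on $[1,\infty)$ and has a positive limit at infinity. It never vanishes, since $J_1$ is real-analytic and not identically zero. So it is bounded below, and the term $n=1$ of $\mathcal M$ is already $\gg kX^{5/3}$.
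\end{proof}

\begin{proof}[Proof of Theorem \ref{T-single}]
Take $\eta=\delta/100$ and $Y=kX^{2/3-\eta}$, so that $N=X^{4\eta}$. By \eqref{beta}, $\mathfrak C(h/k)\ll X^\eps$. We use \eqref{Vms} for a single $h$, together with \eqref{J1main} and the pointwise bound for $E(h)$. For $I=[X,2X]$ and for $I=[X,2X-Y]$ they give
\[
\int_I|\cS_Y(x;h/k)|^2\dd x=kX^{5/3}\left(\mathfrak C(h/k)+O(X^{-\eta/2})\right).
\]
The lower bound follows from \eqref{jensen}. By Proposition \ref{tail}, we have $\int_X^{2X}|\cS-\cS_Y|^2\dd x\leq kX^{5/3-\eta/2}$ for all but $O(\varphi(k)X^{-\eta/3})$ values of $h$. This gives the upper bound.

If $\mathfrak C(h/k)=0$, then the right-hand side of \eqref{vor} vanishes for every $f$, contrary to $A(1,1)=1$.

Finally, given an integer $M\geq1$, take a prime $p\equiv1\pmod{8\,M!}$ and a quadratic non-residue $h$ modulo $p$. Every $n$ with $0<|n|\leq M$ is a quadratic residue modulo $p$. The sum $S(u,1;p^r)$ vanishes for non-residues $u$ when $r\geq2$, so $B(n;h/p^2)=0$ for these $n$. By \eqref{beta}, $\mathfrak C(h/p^2)\ll M^{-1/3+\eps}$, which tends to zero.
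\end{proof}

\section{Second moments for short sums and for larger denominators}\label{S-short}

\begin{proof}[Proof of Theorems \ref{T-large} and \ref{T-short}]
We treat the two theorems together, with the notation
\[
\begin{array}{llll}
V=X,&F_x=f_x,&\ell(x)=x&\text{for Theorem \ref{T-large}},\\
V=\Delta,&F_x=f_{x+\Delta}-f_x,&\ell(x)=\Delta&\text{for Theorem \ref{T-short}}.
\end{array}
\]
In both cases $kX^{1/2+\delta}\leq V\leq\min(X,kX^{2/3-\delta})$. Take $\eta=\delta/100$ and $Y=VX^{-\eta}$. Then \eqref{YN} holds, and $X^{3\delta}\leq N\leq X^{1/2-2\delta}$. Put
\[
z(x,n)=k^{-3/2}\cH F_x(n/k^3)\,e(-3(nx)^{1/3}/k).
\]
In Lemma \ref{amp} we have $y=X^{4\eta}(X/V)^3|n|/N$. So in both cases
\[
\|z(x,n)\|^2\ll X^{4\eta}V|n|^{-4/5}N^{-1/5}\qquad(0<|n|\leq N).
\]
The error term in \eqref{orth-x} is therefore $\ll X^{2/3+5\eta}N^{2/3}V\ll X^{1-\delta}V$.

For the diagonal terms, Lemma \ref{mean} and partial summation give
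\[
\sum_{0<|n|\leq N}g_k(n)|z(x,n)|^2=\rho\int_{-N}^N|z(x,t)|^2\dd t+O(X^{5\eta}VN^{-1/8}),
\]
and this error is $O(Y)$. By \eqref{phitail}, extending the integral to $\R$ costs $O(k^3/N)=O(Y)$. By \eqref{isometry}, the complete integral equals $\int_0^\infty F_x(t)^2\dd t=\ell(x)+O(Y)$. With Lemma \ref{trunc} we conclude that, for every interval $I\subset[X,2X]$,
\[
\E_h\int_I\Big|\sum_mA(m,1)\,e\!\left(\frac{mh}k\right)F_x(m)\Big|^2\dd x=\rho\int_I\ell(x)\dd x+O(X^{1-\eta/3}V).
\]
Taking $I=[X,2X-Y]$ and using \eqref{jensen} gives both lower bounds. In the ranges where equality is claimed we have $V\geq kX^{9/14+\delta}$. There we take $I=[X,2X]$ and remove the smoothing by Proposition \ref{tail}.
\end{proof}

\section{Pointwise $\Omega$-results for long sums}\label{S-omega}

\noindent Theorems \ref{T-long} and \ref{T-large} give \eqref{omega1} except when $k$ is just above $X^{1/3}$. In that window a further argument is needed if $k$ has many prime factors.

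\begin{proof}[Proof of \eqref{omega1}]
We may assume $X^{1/3}<k\leq X^{1/3+1/100}$. Take $Y=2kX^{9/14}$ and $\eta=1/100$, so that $N\leq X^{1/12}$. It suffices to find $h$ and $x\in[X,2X-Y]$ with $|\cS_Y(x;h/k)|\gg X^{1/2}$. Let
\[
M=D\max\left(k^3/X,\,e^{\omega(k)/10}\right)\ll X^{3/100},
\]
where $D$ is a large constant. Lemma \ref{mean}, \eqref{phi1} and \eqref{J1main} give
\[
\sum_{M<n\leq2M}g_k(n)\gg M,\qquad|\phi_x(n)|\asymp k^{1/2}X^{1/3}M^{-2/3}\quad(M<n\leq2M).
\]

Suppose first that $M=Dk^3/X$. Apply \eqref{orth-x} and \eqref{amp-long} to $\mathcal V$ on $[X,2X-Y]$. These $n$ contribute $\gg kX^{5/3}M^{-1/3}\gg X^2$ to the main term. The error term and the contribution of $E(h)$ are $o(X^2)$, so we are done.

Otherwise $M=De^{\omega(k)/10}\ll X^\eps$, and so $k\ll X^{1/3+\eps}$. Choose $n_0\in(M,2M]$ with $g_k(n_0)\gg1$. We use Lemmas \ref{corr} and \ref{trunc}, with $(n-n_0,k)\leq2N$ for $n\neq n_0$. They give
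\[
\E_h\,\cS_Y(X;h/k)\overline{B(n_0;h/k)}=g_k(n_0)\phi_X(n_0)+O\big(g_k(n_0)^{1/2}X^{1/2-1/100}\big),
\]
which has modulus $\gg g_k(n_0)^{1/2}X^{1/2}M^{-2/3}$.

For all large $p$ we have $\E_u|b_0(u)|\leq\frac9{10}(\E_u|b_0(u)|^2)^{1/2}$. Indeed, for $r\geq2$ the function $b_0$ vanishes on half of the units. For $r=1$ the ratio tends to $8/(3\pi)$, because Kloosterman sums modulo $p$ become equidistributed for the Sato--Tate measure \cite{Katz}. By \eqref{factor},
\[
\E_h|B(n_0;h/k)|\ll(9/10)^{\omega(k)-\omega(n_0)}g_k(n_0)^{1/2}\ll(9/10)^{\omega(k)}M^{1/3}g_k(n_0)^{1/2}.
\]
Hence $\max_h|\cS_Y(X;h/k)|\gg X^{1/2}(10/9)^{\omega(k)}/M\gg X^{1/2}$, since $\log(10/9)>1/10$.
\end{proof}

For \eqref{omega2} we use the independence of Kloosterman sums. Let $q$ be an odd prime, and for $a\in\Z_q^\times$ put
\[
\Kl_j(a)=q^{(1-j)/2}\sum_{x_1\cdots x_j\equiv a\ (q)}e\!\left(\frac{x_1+\dots+x_j}q\right).
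\]
Then $|\Kl_j|\leq j$ by Deligne's bound, $\Kl_2$ is real, and $\overline{\Kl_3(a)}=\Kl_3(-a)$.

\begin{lemma}\label{indep}
Let $n_1,n_2,\ldots\in\Z_q^\times$. If some class occurs exactly once among $n_1,\dots,n_r$, then
\[
\Big|\E_a\prod_{i\leq r}\Kl_2(an_i)\Big|\leq2^rq^{-1/2}.
\]
Also $\E_a\prod_{i\leq4}\Kl_3(an_i)\ll q^{-1/2}$, unless $n_1,\dots,n_4$ split into two pairs of the form $\{n,-n\}$.
\end{lemma}

\begin{proof}
These are the estimates of \cite[Proposition 3.2]{FGKM} and \cite[Section 3]{FKM}, and only the constant $2^r$ needs comment. The tensor product of the $r$ Kloosterman sheaves is lisse on $\mathbb G_m$, pure of weight zero and of rank $2^r$. It is tame at $0$ and has slopes at most $1/2$ at $\infty$ \cite{Katz}. The cited proofs show that its $H^2_c$ vanishes. The Euler--Poincar\'e formula gives $\dim H^1_c\leq2^{r-1}$, so by Deligne's theorem the sum over $a$ has modulus at most $2^{r-1}q^{1/2}$.
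\end{proof}

\begin{lemma}\label{l1}
For $x\geq1$ we have $\sum_{m\leq x}|A(m,1)|\gg x^{15/22-\eps}$. If the form is self-dual, or satisfies the Ramanujan--Petersson conjecture, the sum is $\gg x^{1-\eps}$.
\end{lemma}

\begin{proof}
We may assume that $x$ is large. Fix a non-zero smooth $w$ supported in $[1/2,1]$, take a prime $q\asymp x^{4/11-\eps}$, and put $N=q^3x^{\eps-1}\leq q^{1/4}$. Let $F(\alpha)=\sum_mA(m,1)w(m/x)e(m\alpha)$. By Lemma \ref{voronoi}, $F(0)\ll x^{-A}$, and for $q\nmid h$
\[
F(h/q)=\sum_{0<|n|\leq N}z_n\Kl_2(\overline hn)+O(x^{-A}),\qquad z_n=q^{-3/2}xA(1,|n|)\,\cH w(nx/q^3).
\]
Lemma \ref{mean} with $k=1$ gives $\sum|z_n|^2\asymp x$. Put $T(a)=\sum_{m\equiv a\,(q)}A(m,1)w(m/x)$. Parseval's identity and \eqref{klcorr} give $\sum_{a\bmod q}|T(a)|^2\asymp x$.

By Fourier inversion, $T(0)\ll q^{-3/2}(Nx)^{1/2}$, and $T(a)=q^{-1/2}\sum_nz_n\Kl_3(-an)+O(x^{-A})$ for $q\nmid a$. Lemma \ref{indep} therefore gives
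\[
\sum_{a\bmod q}|T(a)|^4\ll q^{-2}\left(qx^2+q^{1/2}N^2x^2\right)\ll x^2/q.
\]
By H\"older's inequality, $\sum_a|T(a)|\gg(qx)^{1/2}$, which proves the first claim.

The second follows from H\"older's inequality once we know that $\sum_{m\leq x}|A(m,1)|^4\ll x^{1+\eps}$. This is clear under the Ramanujan--Petersson conjecture. A self-dual form is a symmetric square lift \cite{Ramakrishnan}. In that case $R(s)$ is the product of $\zeta(s)$ and the symmetric square and symmetric fourth power $L$-functions, which are automorphic \cite{Kim}. Rankin--Selberg theory then gives $\sum_{m\leq x}\mathfrak r(m)^2\ll x^{1+\eps}$, and $|A(m,1)|^2\leq\mathfrak r(m)$.
\end{proof}

\begin{proof}[Proof of \eqref{omega2}]
By \eqref{omega1} we may assume that the prime $k$ is large. Put
\[
M=\left\lfloor\tfrac14\log k\right\rfloor,\qquad Y=\frac{kX^{2/3}}{10M^{1/3}},\qquad\eta=\frac\delta{100}.
\]
Apply Lemma \ref{trunc} and \eqref{phi2} at $x=X$. The rapid decay of $\widehat\psi$ and \eqref{beta} remove the terms with $|n|>M^2$, and we obtain
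\[
\cS_Y(X;h/k)=\frac{k^{1/2}X^{1/3}}{2\pi\sqrt3}\Big(\sum_{0<|n|\leq M^2}w_n\Kl_2(\overline hn)+O(M^{-1})\Big),
\]
where
\[
w_n=\frac{A(1,|n|)}{|n|^{2/3}}\,e\!\left(\frac{3(nX)^{1/3}}k\right)\widehat\psi\!\left(-\frac{(n/M)^{1/3}}{10}\right).
\]
For $1\leq n\leq M$ the last factor has modulus at least $\cos(\pi/5)$.

Choose signs $\epsilon_n=\pm1$ such that $|\sum_{n=1}^M\epsilon_nw_n|\geq\frac12\sum_{n=1}^M|w_n|$, and form the Riesz product
\[
\Pi(h)=\prod_{n=1}^M\left(1+\tfrac12\epsilon_n\Kl_2(\overline hn)\right)\geq0.
\]
Expand the product, and use Lemma \ref{indep}, \eqref{klcorr} and $2^M\leq k^{1/4}$. For $0<|n|\leq M^2$ this gives
\[
\E_h\Pi(h)=1+O(k^{-1/4}),\qquad\E_h\Pi(h)\Kl_2(\overline hn)=\tfrac12\epsilon_n1_{1\leq n\leq M}+O(k^{-1/4}).
\]
Averaging $\cS_Y(X;h/k)$ against $\Pi(h)$, we find that
\[
\max_{X\leq x\leq X+Y}\max_h|\cS(x;h/k)|\geq\max_h|\cS_Y(X;h/k)|\gg k^{1/2}X^{1/3}\sum_{n\leq M}\frac{|A(n,1)|}{n^{2/3}}.
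\]
By Lemma \ref{l1} the last sum is $\gg M^{1/66-\eps}$ in general, and $\gg M^{1/3-\eps}$ in the two special cases. This completes the proof of Theorem \ref{T-omega}.
\end{proof}

\end{document}
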